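\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Nul}{\mathcal{N}_{\varphi}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Tauberian theorems for degenerate kernels]{Tauberian theorems for regularizing transforms with degenerate kernels}
\author{Claude}
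\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tauberian theorems of Pilipovi\'c and Vindas recover the scaling asymptotics of a Banach space-valued distribution $\f$, up to polynomials, from the transform $M^{\f}_{\varphi}(x,y)=(\f\ast\varphi_y)(x)$, provided that $\hat\varphi$ does not vanish identically on any ray. We drop this hypothesis and determine all kernels $\varphi\in\Sc(\R^n)$ for which the theorems hold modulo the null space of the transform. The necessary and sufficient condition is of Wiener type: it is an inequality tested on exponential polynomials with a single frequency. The same condition governs Tauberian class estimates for pairs of Banach spaces.

Every compactly supported or exponentially decreasing kernel satisfies the condition. In the plane, a nonzero kernel satisfies it exactly when $\hat\varphi$ is not flat along any ray. We also show that closedness of the ideal generated by the dilates of $\hat\varphi$, a natural candidate for the criterion, is not necessary.
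\end{abstract}
\maketitle

\section{Introduction}

This article determines the kernels for which the scaling behavior of a distribution can be read off from its regularizing transform. For $\varphi\in\Sc(\R^n)$ and a tempered distribution $\f$ with values in a Banach space $E$, this transform is
\[
M^{\f}_{\varphi}(x,y)=(\f\ast\varphi_y)(x),\qquad \varphi_y=y^{-n}\varphi(\cdot/y),\quad (x,y)\in\mathbb{H}^{n+1}=\R^n\times\R_+ .
\]
Let $c(h)=h^{\alpha}L(h)$ be regularly varying as $h\to0^+$ or as $h\to\infty$. The problem is to deduce the weak-asymptotics (quasiasymptotics) of $\f(ht)$ from the Tauberian estimate
\begin{equation}\label{T}
\sup_{|x|^2+y^2=1,\ y>0}y^k\,\|M^{\f}_{\varphi}(hx,hy)\|=O(c(h))\quad\text{for some }k\in\N
\end{equation}
and from the existence in $E$ of the limits
\begin{equation}\label{L}
\lim_h \frac{1}{c(h)}M^{\f}_{\varphi}(hx,hy),\qquad |x|^2+y^2=1,\ y>0 .
\end{equation}

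Drozhzhinov and Zavialov \cite{DZ02,DZ03} solved it for kernels such that some Taylor polynomial of $\hat\varphi$ at the origin vanishes identically on no ray. Pilipovi\'c and Vindas \cite[Thms.~6.6 and 6.7]{PV} only require that $\hat\varphi$ itself vanishes identically on no ray. Such kernels are called \emph{non-degenerate}, and the conclusion holds after a polynomial correction. In \cite[Thms.~4.1, 4.2 and Rem.~4.4]{PV14} these theorems are turned into equivalences, and \cite{PV19} develops class estimates for the same kernels. To our knowledge these are the most general results available.

Non-degenerateness is optimal if one insists on polynomial corrections, because otherwise the null space
\[
\Nul(E)=\{\g\in\Sc'(\R^n,E):\ M^{\g}_{\varphi}\equiv0\}
\]
contains plane waves. For $n\ge2$, however, it excludes very common wavelets, such as a first partial derivative of the Gaussian, or any product $\psi(t_1)\phi(t_2,\dots,t_n)$ with $\int\psi=0$. Since no transform detects its own null space, the natural question for such kernels is whether the Tauberian theorems hold \emph{modulo $\Nul(E)$}. We have three aims:
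\begin{enumerate}
\item[\textbf{1.}] To find a necessary and sufficient condition on $\varphi\in\Sc(\R^n)$ for this to be so.
\item[\textbf{2.}] To describe, under that condition, all distributions that satisfy (\ref{T}), or (\ref{T}) and (\ref{L}).
\item[\textbf{3.}] To decide the condition for the usual classes of kernels.
\end{enumerate}

Let $\Sc_\varphi$ be the closed linear span of the functions $\varphi_y(x-\cdot)$. Our condition is that, for every $\rho\in\Sc_\varphi$ and $m\in\N$, there is $C$ such that
\begin{equation}\label{W}
\Big|\int_{\R^n}g(t)\rho(t)\,\dd t\Big|\le C\sup_{|x|\le1,\ y>0}|M^{g}_{\varphi}(x,y)|
\end{equation}
for all exponential polynomials $g(t)=Q(t)e^{\ii\omega\cdot t}$ with $|\omega|=1$ and $\deg Q\le m$.

Suppose that it holds and that $\alpha\notin\N$. Then (\ref{T}) and (\ref{L}) are together \emph{equivalent} to the existence of $\g\in\Nul(E)$ and $\mathbf w\in\Sc'(\R^n,E)$ with
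\[
(\f-\g)(ht)\sim c(h)\mathbf{w}(t)\quad\text{in }\Sc'(\R^n,E).
\]
Theorem \ref{thS} also covers integral degrees. Suppose instead that the condition fails. Then, for every $c$, there is a scalar distribution whose transform satisfies (\ref{T}) with $o$ in place of $O$, and which no element of the null space corrects to a weak-asymptotically bounded one (Theorem \ref{thN}).

Both alternatives occur. The condition holds whenever $\hat\varphi$ is real analytic off the origin, so for compactly supported kernels the hypothesis of non-degenerateness can be removed altogether. It fails for every nonzero wavelet in dimension $n\ge 2$ whose Fourier transform vanishes on an open cone.

The proofs in \cite{PV} rest on a reconstruction wavelet, which a degenerate kernel does not have. We replace it by a division theorem with coefficients of finite smoothness. The passage from the one-point inequality (\ref{W}) to division uses the finiteness principle of Fefferman, Israel and Luli \cite{FIL}, and the analytic case uses Malgrange's theorem on closed ideals \cite{M}. For the particular kernels $P(\partial)\psi$, with $P$ a homogeneous polynomial and $\int\psi\ne0$, our problem amounts to solving a differential equation with preservation of weak-asymptotics. That question was studied by Drozhzhinov and Zavialov \cite{DZ94,DZ14}.

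\subsection{Outline of Contents}
Section \ref{s2} fixes the notation and states the results we quote. Section \ref{s3} converts (\ref{W}) into a division property and a representation formula. The main theorems are in Section \ref{s4}, and Section \ref{s5} treats class estimates. Section \ref{s6} is devoted to aim \textbf{3} and to examples.

\section{Notation and Preliminaries}\label{s2}

We write $\N=\{0,1,\dots\}$, $\Sc=\Sc(\R^n)$, and $\Sc_0$ for the subspace of functions with all moments zero. The letter $E$ denotes a Banach space. We put
\[
\Lambda(s)=\max\{s,1/s\},\qquad w_l(x,y)=\Lambda(y)^l(1+|x|)^l,
\]
\[
|\sigma|_k=\max_{|\beta|\le k}\sup_{u}(1+|u|)^k|\partial^\beta\sigma(u)| .
\]
The space $C^j_b$ consists of the $C^j$ functions on $\R^n$ with bounded derivatives up to order $j$. A function \emph{vanishes to order $m$} at a point if its derivatives of order $\le m$ vanish there, and it is \emph{flat} there if all derivatives do. We fix a radial $\theta\in\D(\R^n)$, supported in $1/2\le|u|\le2$, with $\sum_{\nu\in\mathbb Z}\theta(2^\nu u)=1$ for $u\neq0$. Then $\int_0^\infty\theta(su)\,\dd s/s=\log2$ for $u\ne0$.

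The topology of $\Sc$ is given by Hilbertian norms. Hence a continuous linear map from a subspace of $\Sc$ into $E$ extends to $\Sc$: pass to a suitable Hilbert completion and extend by zero on the orthogonal complement.

\subsection{The Ideal of a Kernel}
Set $\tilde\rho(u)=\hat\rho(-u)=\int\rho(t)e^{\ii u\cdot t}\dd t$ and $a_y(u)=\hat\varphi(yu)$. If $\rho=\varphi_y(x-\cdot)$, then $\tilde\rho=e^{\ii x\cdot u}a_y$, and
\begin{equation}\label{atom}
|e^{\ii x\cdot u}a_y|_k\le C_k w_k(x,y).
\end{equation}
Therefore $\J=\{\tilde\rho:\rho\in\Sc_\varphi\}$ is the closed ideal of $\Sc$ generated by the $a_y$. It is invariant under dilations and under multiplication by polynomials. The space $\Nul(E)$ consists of the distributions that vanish on $\Sc_\varphi$.

Let $\mathfrak a_\xi\subset\mathbb C[[u-\xi]]$ be the ideal generated by the Taylor series at $\xi$ of all the $a_y$. Finitely many of them generate it, and by Krull's intersection theorem it is closed under coefficientwise convergence. So it contains the Taylor series of each element of $\J$. By Borel's theorem, the Taylor series of $\sigma\in\Sc$ at $0$ lies in $\mathfrak a_0$ if and only if
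\begin{equation}\label{borel}
\sigma=\sigma_0+\sum_{\text{finite}}\Phi_ia_{y_i},\qquad \Phi_i\in\D(B(0,4)),\quad \sigma_0\text{ flat at }0 .
\end{equation}
In particular, $\Sc_0+\Sc_\varphi$ is closed in $\Sc$.

\subsection{Weak-asymptotics}
Throughout, $c(h)=h^\alpha L(h)$, where $\alpha\in\R$ and $L$ is slowly varying, and $h$ tends either to $0^+$ or to $\infty$. The two cases are treated together. Behavior at a point $x_0$ reduces to the first case by translation.

Let $\mathcal A$ be $\Sc$, $\Sc_0$ or $\Sc_\varphi$. We say that $\f$ is \emph{weak-asymptotically bounded} on $\mathcal A$ if $\la\f(ht),\rho(t)\ra=O(c(h))$ for each $\rho\in\mathcal A$. It has \emph{weak-asymptotic behavior} on $\mathcal A$ if $\la\f(ht),\rho(t)\ra/c(h)$ converges in $E$ for each $\rho\in\mathcal A$. Asymptotic formulas ``in $\Sc'(\R^n,E)$'' are understood after evaluation at each $\rho\in\Sc$.

Fix an integer $\kappa>|\alpha|$. By Potter's bounds \cite[Thm.~1.5.6]{BGT}, there is an interval $I=(0,h_0]$ with $h_0\le1$ (resp. $I=[h_0,\infty)$ with $h_0\ge1$) such that
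\begin{equation}\label{potter}
c(s)\le Cc(h)\Lambda(s/h)^\kappa,\qquad c(h)^{\pm1}\le C\Lambda(h)^\kappa,\qquad h,s\in I .
\end{equation}
The next lemma isolates the mechanism of \cite[Prop.~5.1]{PV}.

\begin{lemma}\label{scales}
Let $A\ge0$ satisfy $A(s)\le C\Lambda(s)^N$ for all $s>0$, and $A(h)=O(c(h))$. Then there are $C',N'$ such that $A(hs)\le C'c(h)\Lambda(s)^{N'}$ for all $h\in I$ and $s>0$.
\end{lemma}
\begin{proof}
We have $A\le Cc$ on $I$, so (\ref{potter}) settles the case $hs\in I$. If $hs\notin I$, then $\Lambda(h)\le C\Lambda(s)$, and hence $A(hs)/c(h)\le C\Lambda(hs)^N\Lambda(h)^\kappa\le C\Lambda(s)^{2N+\kappa}$.
\end{proof}

\subsection{Quoted Results}\label{quoted}
We use the following theorems.

\smallskip
(A) \cite[Thm.~3(B)]{FIL}. Given $j,n,D$, there is $N$ with the following property. Let $U\subset\R^n$ and let $K(\xi)\subset\R^D$, $\xi\in U$, be closed convex sets. Suppose that each $S\subset U$ with at most $N$ points admits $F^S\in C^{j,1}(\R^n,\R^D)$ of norm at most $1$ with $F^S(\xi)\in K(\xi)$ on $S$. Then there is $F\in C^{j,1}(\R^n,\R^D)$ with $F(\xi)\in K(\xi)$ on $U$. Here $C^{j,1}$ means that the derivatives of order $\le j$ are bounded and Lipschitz.

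\smallskip
(B) \cite[Props.~A.1, A.2 and \S6.1]{PV}. Let $\f\in\Sc'(\R^n,E)$ be weak-asymptotically bounded on $\Sc_0$. Then
\[
\f(ht)=\mathbf P(ht)+h^\alpha\mathbf C_h(t)+O(c(h))\quad\text{in }\Sc'(\R^n,E).
\]
Here $\mathbf P$ is an $E$-valued polynomial. If $\alpha\notin\N$, then $\mathbf C_h=0$. If $\alpha\in\N$, then $\mathbf C_h$ is an $E$-valued homogeneous polynomial of degree $\alpha$, with coefficients $O(\Lambda(h)^\delta)$ for every $\delta>0$. If $\f$ has weak-asymptotic behavior on $\Sc_0$, such a formula holds with remainder $c(h)\mathbf w(t)+o(c(h))$ for some $\mathbf w\in\Sc'(\R^n,E)$.

\smallskip
(C) \cite[Ch.~VI]{M}, \cite[Ch.~VI]{To}. Finitely many complex-valued real analytic functions on an open set $U$ generate a closed ideal of $C^\infty(U)$.

\smallskip
(D) \cite{Fr}. The ring of germs of real analytic functions along a compact semianalytic set, for instance a closed ball, is Noetherian.

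\section{Tauberian Kernels}\label{s3}

\begin{definition}
We call $\varphi\in\Sc$ a \emph{Tauberian kernel} if, for every $\rho\in\Sc_\varphi$ and $m\in\N$, the inequality (\ref{W}) holds with some constant $C$.
\end{definition}

We first express this in terms of jets. Norm the $m$-jets at $\xi$ by the sum of the moduli of their Taylor coefficients; this norm is submultiplicative. Let $V_m(\xi)$ be the dual space, and put $(bv)(\sigma)=v(b\sigma)$ for $v\in V_m(\xi)$ and $b$ smooth.

The formula $\la g,\rho\ra=v(\tilde\rho)$ is a bijection between the functions $g=Qe^{\ii\xi\cdot t}$, $\deg Q\le m$, and the elements $v\in V_m(\xi)$. We have $M^g_\varphi(x,y)=v(e^{\ii x\cdot u}a_y)$ and
\begin{equation}\label{poly}
v(e^{\ii x\cdot u}b)=e^{\ii x\cdot\xi}\sum_{|\beta|\le m}\frac{(\ii x)^\beta}{\beta!}\,(bv)\big((u-\xi)^\beta\big).
\end{equation}
So $\sup_{|x|\le1}|M^g_\varphi(x,y)|$ is comparable to $\|a_yv\|$, with constants depending only on $m$ and $n$. Thus $\varphi$ is Tauberian exactly when condition (ii) below holds with $\mathfrak B=\{a_y:y>0\}$, a set that is bounded in $C^\infty(\R^n\setminus\{0\})$.

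\begin{theorem}\label{thK}
For $\varphi\in\Sc$ the following are equivalent.
\begin{itemize}
\item[(i)] $\varphi$ is a Tauberian kernel.
\item[(ii)] For every $m$ there is a set $\mathfrak B\subset\J$, bounded in $C^\infty(\R^n\setminus\{0\})$, such that each $\sigma\in\J$ satisfies
\[
|v(\sigma)|\le C_\sigma\sup_{b\in\mathfrak B}\|bv\|,\qquad v\in V_m(\omega),\ |\omega|=1 .
\]
\item[(iii)] For every $j$ there are $y_1,\dots,y_q>0$ such that each $\sigma\in\J$ can be written on $\Omega=\{1/4\le|u|\le4\}$ as $\sum_{i=1}^q\Phi_ia_{y_i}$ with $\Phi_i\in C^j_b$.
\end{itemize}
\end{theorem}

We have just seen that (i) implies (ii). If (iii) holds with $j=m$, taking $m$-jets gives $|v(\sigma)|\le C_\sigma\max_i\|a_{y_i}v\|$, which yields (i).

The remaining implication needs two lemmas. In both we assume (ii), fix a unit vector $\omega_0$, and choose dilates $b_i=a_{y_i}$, $1\le i\le q$, whose Taylor series generate $\mathfrak a_{\omega_0}$. We take $q=0$ if this ideal is zero. It is essential that $q$ does not depend on $m$.

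\begin{lemma}\label{one}
For every $m$ there are a ball $U\subset\{1/2<|u|<2\}$ centered at $\omega_0$ and constants $k\ge m$ and $C$ with the following property. For all $\sigma\in\J$ and $\xi\in U$ there are polynomials $P_i$ of degree $\le m$, with coefficients bounded by $C|\sigma|_k$, such that $\sigma-\sum P_ib_i$ vanishes to order $m$ at $\xi$.
\end{lemma}
\begin{proof}
Put $\mathfrak n(v)=\sup_{b\in\mathfrak B}\|bv\|<\infty$. The Banach--Steinhaus theorem on $\J$ gives $k\ge m$ and $C$ such that
\begin{equation}\label{unif}
|v(\sigma)|\le C|\sigma|_k\,\mathfrak n(v),\qquad \sigma\in\J,\ v\in V_m(\xi),
\end{equation}
for $|\xi|=1$. After replacing $\mathfrak B$ by $\{b(s\,\cdot):b\in\mathfrak B,\ 1/2\le s\le2\}$, dilation extends (\ref{unif}) to $1/2\le|\xi|\le2$.

We now absorb $\mathfrak B$, in the manner of Nakayama's lemma. The $k$-jets at $\omega_0$ of the elements of $\mathfrak B$ form a bounded subset of the finite-dimensional ideal generated by the $k$-jets of the $b_i$. Hence each $b\in\mathfrak B$ can be written as
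\[
b=\sum_iP_{b,i}b_i+r_b,
\]
where the $P_{b,i}$ are polynomials of degree $\le k$ with uniformly bounded coefficients, and $r_b\in\J$ vanishes to order $k$ at $\omega_0$. The $r_b$ are uniformly bounded in $C^{k+1}$ near $\omega_0$.

For $\delta\le1/4$, let $\chi_\delta$ be a rescaled cut-off function, equal to $1$ on $B(\omega_0,\delta)$ and supported in $B(\omega_0,2\delta)$. Taylor's formula gives $|\chi_\delta r_b|_k\le C\delta$. Let $\xi\in B(\omega_0,\delta)$ and $v\in V_m(\xi)$, and let $\Phi$ be a jet of norm $\le1$. By (\ref{unif}),
\[
|(r_bv)(\Phi)|=|(\Phi v)(\chi_\delta r_b)|\le C\delta\,\mathfrak n(\Phi v)\le C\delta\,\mathfrak n(v).
\]
Therefore $\mathfrak n(v)\le C\max_i\|b_iv\|+C\delta\,\mathfrak n(v)$. Fix $\delta$ so small that the last term can be absorbed, and put $U=B(\omega_0,\delta)$. Then
\[
|v(\sigma)|\le C|\sigma|_k\max_i\|b_iv\|,\qquad v\in V_m(\xi),\ \xi\in U.
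\]
By the Hahn--Banach theorem, the functional $(b_1v,\dots,b_qv)\mapsto v(\sigma)$ is represented by jets $P_i$ of norm at most $C|\sigma|_k$. This means that $v(\sigma-\sum P_ib_i)=0$ for all $v\in V_m(\xi)$.
\end{proof}

\begin{lemma}\label{many}
For all $N,m,j\in\N$ there are a ball $U$ centered at $\omega_0$ and constants $k$ and $C$ with the following property. For all $\sigma\in\J$ and all $S\subset U$ with at most $N$ points there are $\Phi_i\in\D(B(0,3))$, with $\|\Phi_i\|_{C^j_b}\le C|\sigma|_k$, such that $\sigma-\sum\Phi_ib_i$ vanishes to order $m$ at every point of $S$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $k_1\ge m$ be the exponent given by Lemma \ref{one} for $m$, and put $m'=k_1+j$. Let $U$ be the smaller of the ball of Lemma \ref{one} and the ball given by the induction hypothesis for $(N-1,m',m'+1)$.

Write $S=S'\cup\{\xi\}$ with $\xi\notin S'$. The induction hypothesis gives $\Phi_i'$, with $C^{m'+1}_b$ norms at most $C|\sigma|_k$, such that $r=\sigma-\sum\Phi_i'b_i\in\J$ vanishes to order $m'$ on $S'$. We may assume that $k\ge m'+1$.

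Put $\delta=\min\{1,\operatorname{dist}(\xi,S')\}$. Choose $\chi$ supported in $B(\xi,\delta/2)$, equal to $1$ near $\xi$, with $|\partial^\beta\chi|\le C_\beta\delta^{-|\beta|}$. Then
\[
|\chi r|_{k_1}\le C\delta^{m'+1-k_1}|\sigma|_k=C\delta^{j+1}|\sigma|_k .
\]
This is clear if $\delta=1$, and otherwise it follows from Taylor's formula at a nearest point of $S'$. Apply Lemma \ref{one} to $\chi r$ at $\xi$. The resulting polynomials satisfy $\|\chi P_i\|_{C^j_b}\le C|\sigma|_k$. Since $\chi$ vanishes near $S'$, the functions $\Phi_i=\Phi_i'+\chi P_i$ have the required properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thK}]
Assume (ii) and fix $j$. If $q=0$, Lemma \ref{one} shows that all $\sigma\in\J$ vanish on a fixed ball around $\omega_0$. Otherwise let $N$ be the number in (A) for $j$, $n$ and $D=2q$, and let $U$ be the ball of Lemma \ref{many} for $(N,0,j+1)$. Given $\sigma\in\J$, put
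\[
K(\xi)=\Big\{z\in\mathbb C^q:\ \sum z_ib_i(\xi)=\sigma(\xi)\Big\},\qquad\xi\in U.
\]
By Lemma \ref{many}, a constant multiple of this family satisfies the hypothesis of (A). Hence $\sigma=\sum\Phi_ib_i$ on $U$, with $\Phi_i\in C_b^j$.

The ball $U$ does not depend on $\sigma$, and $\J$ is dilation invariant. So finitely many dilates of such balls cover $\Omega$, and a partition of unity gives (iii).
\end{proof}

The following proposition is our substitute for the wavelet reconstruction formula.

\begin{proposition}\label{rep}
Let $\varphi$ be a Tauberian kernel, $\rho\in\Sc_\varphi$ and $l\in\N$. There is a complex measure $\mu$ on $\mathbb H^{n+1}$, with $\int w_l\,\dd|\mu|<\infty$, such that
\begin{equation}\label{repf}
\la\f,\rho\ra=\int_{\mathbb H^{n+1}}M^{\f}_\varphi(x,y)\,\dd\mu(x,y)
\end{equation}
for every Banach space-valued $\f$ that satisfies $\|\la\f,\eta\ra\|\le C|\tilde\eta|_l$, $\eta\in\Sc$.
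\end{proposition}
\begin{proof}
It suffices to obtain, pointwise in $u$,
\begin{equation}\label{repu}
\tilde\rho(u)=\int e^{\ii x\cdot u}a_y(u)\,\dd\mu(x,y).
\end{equation}
Indeed, by (\ref{atom}) this is then a Bochner integral in the completion of $(\Sc,|\cdot|_l)$, and $\f$ extends continuously to that space.

Put $j=l+n+1$. If $\Phi\in C_b^j$ is supported in $|u|\le4$, then $\Phi(u)=\int\psi(x)e^{\ii x\cdot u}\dd x$ with $|\psi(x)|\le C\|\Phi\|_{C^j_b}(1+|x|)^{-j}$. Thus $\Phi(su)a_{sy}(u)$ has a representation of the form (\ref{repu}), by a measure with
\begin{equation}\label{mass}
\int w_l\,\dd|\mu|\le C\Lambda(y)^l\Lambda(s)^{2l}\|\Phi\|_{C^j_b}.
\end{equation}
In view of (\ref{borel}), we may therefore assume that $\sigma=\tilde\rho$ is flat at the origin.

Take $y_1,\dots,y_q$ from Theorem \ref{thK}(iii). The functions $\sum\Phi_ia_{y_i}|_\Omega$, $\Phi_i\in C^j_b$, form a Banach space under the quotient norm, and it is continuously embedded in $C(\Omega)$. By the closed graph theorem, restriction maps $\J$ continuously into this space. Hence, for some $k$, the functions $\sigma_\nu=\theta\cdot\sigma(2^{-\nu}\cdot)\in\J$ can be written as
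\[
\sigma_\nu=\sum_i\Phi_{\nu,i}a_{y_i},\qquad\|\Phi_{\nu,i}\|_{C^j_b}\le C|\sigma_\nu|_k .
\]
After multiplication by a fixed cut-off function, the $\Phi_{\nu,i}$ are supported in $\Omega$ and the equality holds on $\R^n$.

Since $\sigma$ is flat at $0$ and rapidly decreasing, $|\sigma_\nu|_k=O(2^{-K|\nu|})$ for every $K$. Finally,
\[
\sigma(u)=\sum_{\nu\in\mathbb Z}\sum_i\Phi_{\nu,i}(2^\nu u)\,a_{2^\nu y_i}(u),
\]
and by (\ref{mass}) the corresponding measures can be summed.
\end{proof}

\section{Tauberian Theorems for Weak-asymptotics}\label{s4}

\subsection{Weak-asymptotics on $\Sc_\varphi$}
The transform determines $\f$ on $\Sc_\varphi$ and on no larger space, so we begin there.

\begin{theorem}\label{thT}
Let $\varphi$ be a Tauberian kernel and $\f\in\Sc'(\R^n,E)$.
\begin{itemize}
\item[(i)] $\f$ is weak-asymptotically bounded on $\Sc_\varphi$ if and only if (\ref{T}) holds.
\item[(ii)] $\f$ has weak-asymptotic behavior on $\Sc_\varphi$ if and only if (\ref{T}) holds and the limits (\ref{L}) exist.
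\end{itemize}
\end{theorem}
\begin{proof}
If $\f$ is weak-asymptotically bounded on $\Sc_\varphi$, the Banach--Steinhaus theorem gives $k$ and $C$ such that
\begin{equation}\label{equi}
\|\la\f(ht),\rho(t)\ra\|\le Cc(h)|\tilde\rho|_k,\qquad\rho\in\Sc_\varphi,\ h\in I.
\end{equation}
Together with (\ref{atom}), this implies (\ref{T}). The necessity of (\ref{L}) in (ii) is evident.

Conversely, assume (\ref{T}). Enlarging $k$, we may suppose that $\|\la\f,\eta\ra\|\le C|\tilde\eta|_k$ on $\Sc$. The left-hand side $A(h)$ of (\ref{T}) is then at most $C\Lambda(h)^{2k}$, so Lemma \ref{scales} applies. With $r=|(x,y)|$ we obtain, for some $l\ge k$,
\[
\|M^{\f}_\varphi(hx,hy)\|\le(r/y)^kA(hr)\le Cc(h)w_l(x,y),\qquad h\in I,\ (x,y)\in\mathbb H^{n+1}.
\]
Let $\rho\in\Sc_\varphi$. Proposition \ref{rep}, applied to $\f(h\,\cdot)$, gives a measure $\mu$ independent of $h$ such that
\[
\frac{\la\f(ht),\rho(t)\ra}{c(h)}=\int\frac{M^{\f}_\varphi(hx,hy)}{c(h)}\,\dd\mu(x,y).
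\]
This proves (i). If the limits (\ref{L}) exist, then the integrand converges at every point of $\mathbb H^{n+1}$, because $c(hr)/c(h)\to r^\alpha$. Dominated convergence proves (ii).
\end{proof}

\subsection{Necessity of the Condition on the Kernel}
For any other kernel the sufficiency parts of Theorem \ref{thT} fail, for every comparison function and already for scalar distributions.

\begin{theorem}\label{thN}
Suppose that $\varphi\in\Sc$ is not a Tauberian kernel. For every $c(h)=h^\alpha L(h)$, at the origin or at infinity, there are $f\in\Sc'(\R^n)$, $K\in\N$ and $\rho\in\Sc_\varphi$ such that
\[
\sup_{|x|^2+y^2=1,\ y>0}y^K|M^f_\varphi(hx,hy)|=o(c(h)),\qquad\limsup_h\frac{|\la f(ht),\rho(t)\ra|}{c(h)}=\infty .
\]
\end{theorem}
\begin{proof}
Condition (ii) of Theorem \ref{thK} fails for some $m$. Put $K=m+\kappa+1$ and
\[
\mathfrak B=\{(1+y)^K\partial_y^d a_y:\ y>0,\ 0\le d\le\kappa+1\}.
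\]
This is a subset of $\J$ that is bounded in $C^\infty(\R^n\setminus\{0\})$. Hence there are $\rho\in\Sc_\varphi$, unit vectors $\omega_\nu$ and $v_\nu\in V_m(\omega_\nu)$, $\nu\ge1$, with
\[
\sup_{b\in\mathfrak B}\|bv_\nu\|\le2^{-\nu},\qquad|v_\nu(\tilde\rho)|\ge\nu .
\]
We may assume that $\tilde\rho$ is supported in $1/2\le|u|\le2$. Let $g_\nu$ be the exponential polynomial corresponding to $v_\nu$. Define
\[
\sum_{i=0}^{\kappa+1}\gamma_iz^i=\prod_{d=0}^{\kappa}(1-4^{-d}z),\qquad G_\nu(t)=\sum_{i=0}^{\kappa+1}\gamma_i\,g_\nu(4^it).
\]
Then $\gamma_0=1$ and $\sum_i\gamma_i4^{id}=0$ for $0\le d\le\kappa$. So this combination of dilations annihilates polynomials of degree $\le\kappa$.

We need two estimates. First, for $\eta\in\Sc$ the function $s\mapsto\la g_\nu(st),\eta(t)\ra=v_\nu(\tilde\eta(s\,\cdot))$ is smooth on $[0,\infty)$. Its derivatives of order $\le\kappa+1$ are at most $C_\nu|\tilde\eta|_K$ on $[0,4^{\kappa+1}]$, and it is at most $C_\nu s^{m-K}|\tilde\eta|_K$ for $s\ge1$. By Taylor's formula at $s=0$,
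\begin{equation}\label{e1}
|\la G_\nu(st),\eta(t)\ra|\le C_\nu\Lambda(s)^{-\kappa-1}|\tilde\eta|_K,\qquad s>0.
\end{equation}

Second, $M^{g_\nu}_\varphi$ is smooth up to $y=0$. By (\ref{poly}) and the choice of $\mathfrak B$, its derivatives of order $\le\kappa+1$ are at most $C2^{-\nu}(1+|x|)^m(1+y)^{-K}$, with $C$ independent of $\nu$. Moreover, $M^{G_\nu}_\varphi(x,y)=\sum_i\gamma_iM^{g_\nu}_\varphi(4^ix,4^iy)$. Using Taylor's formula at $(0,0)$ for $s\le1$, and the bound itself for $s\ge1$, we get
\begin{equation}\label{e2}
y^K|M^{G_\nu}_\varphi(sx,sy)|\le C2^{-\nu}\Lambda(s)^{-\kappa-1},\qquad|x|^2+y^2=1,\ s>0.
\end{equation}

Choose $h_\nu\in I$ with $\Lambda(h_\nu)\ge2^\nu C_\nu$ and $\Lambda(h_{\nu+1})\ge4^{\kappa+2}\Lambda(h_\nu)$. By (\ref{potter}) and (\ref{e1}), the series
\[
f(t)=\sum_\nu c(h_\nu)G_\nu(t/h_\nu)
\]
converges in $\Sc'(\R^n)$. By (\ref{potter}) and (\ref{e2}), uniformly on the half-sphere,
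\[
\frac{y^K|M^f_\varphi(hx,hy)|}{c(h)}\le C\sum_\nu\frac{2^{-\nu}}{\Lambda(h/h_\nu)}\longrightarrow0 .
\]
On the other hand, the frequencies occurring in $f(h_\nu t)$ have moduli $4^ih_\nu/h_{\nu'}$. Only the one with $i=0$ and $\nu'=\nu$ lies in $[1/2,2]$. Hence $|\la f(h_\nu t),\rho(t)\ra|=c(h_\nu)|v_\nu(\tilde\rho)|\ge\nu c(h_\nu)$.
\end{proof}

\subsection{Weak-asymptotics in $\Sc'(\R^n,E)$}
We now pass to arbitrary test functions. The point is that one distribution $\g$ provides the correction at all scales.

\begin{theorem}\label{thS}
Let $\varphi$ be a Tauberian kernel and $\f\in\Sc'(\R^n,E)$.
\begin{itemize}
\item[(i)] The estimate (\ref{T}) holds if and only if
\begin{equation}\label{exp}
\f(ht)=\g(ht)+h^\alpha\mathbf C_h(t)+O(c(h))\quad\text{in }\Sc'(\R^n,E)
\end{equation}
for some $\g\in\Nul(E)$ and $\mathbf C_h\in\Nul(E)$, where $\mathbf C_h=0$ if $\alpha\notin\N$, and $\mathbf C_h$ is a homogeneous polynomial of degree $\alpha$ if $\alpha\in\N$.
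\item[(ii)] The estimate (\ref{T}) holds and the limits (\ref{L}) exist if and only if there is such an expansion with remainder $c(h)\mathbf w(t)+o(c(h))$, for some $\mathbf w\in\Sc'(\R^n,E)$.
\end{itemize}
For every other $\varphi\in\Sc$ and every $c$, both assertions are false when $E=\mathbb C$.
\end{theorem}
\begin{proof}
Since $\g(h\,\cdot)$ and $\mathbf C_h$ vanish on $\Sc_\varphi$, the ``if'' parts follow from Theorem \ref{thT} and the last assertion follows from Theorem \ref{thN}. For the ``only if'' parts, Theorem \ref{thT} allows us to assume that $\f$ is weak-asymptotically bounded on $\Sc_\varphi$, and in case (ii) that it has weak-asymptotic behavior there.

\emph{Step 1: extension at each scale.} Choose $k$ so that (\ref{equi}) holds and $\|\la\f,\eta\ra\|\le C|\tilde\eta|_k$ on $\Sc$. Let $H$ be the completion of $\Sc$ in a continuous Hilbertian norm that dominates $|\tilde\eta|_k$. For $s\in I$, let $\mathbf F_s:H\to E$ be the bounded operator that agrees with $\f(s\,\cdot)$ on $\Sc_\varphi$ and vanishes on the orthogonal complement of $\Sc_\varphi$. For $s\notin I$, put $\mathbf F_s=\f(s\,\cdot)$.

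This family is strongly continuous on $I$ and on its complement. Lemma \ref{scales} gives
\begin{equation}\label{Fs}
\|\mathbf F_{hs}\|\le Cc(h)\Lambda(s)^{N},\qquad h\in I,\ s>0.
\end{equation}
In case (ii), $\mathbf F_h/c(h)$ converges strongly on $H$, by equicontinuity. Hence so does $\mathbf F_{hs}/c(h)$ for each $s$.

\emph{Step 2: gluing the scales.} For $\rho\in\Sc_0$, let $\rho^{[s]}$ be the function whose transform $\widetilde{\rho^{[s]}}$ is $\theta(u)\tilde\rho(u/s)/\log2$. For every $K$, the norm $\|\rho^{[s]}\|_H$ is at most $\Lambda(s)^{-K}$ times a continuous seminorm of $\rho$. Thus
\[
\la\f_1,\rho\ra=\int_0^\infty\mathbf F_s(\rho^{[s]})\,\frac{\dd s}{s}
\]
defines a continuous map $\Sc_0\to E$. A change of variable shows that
\[
\la\f_1(ht),\rho(t)\ra=\int_0^\infty\mathbf F_{hs}(\rho^{[s]})\,\frac{\dd s}{s}.
\]
By (\ref{Fs}), $\f_1$ is weak-asymptotically bounded on $\Sc_0$. In case (ii) it has weak-asymptotic behavior there, by dominated convergence.

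If $\rho\in\Sc_0\cap\Sc_\varphi$, then $\rho^{[s]}\in\Sc_\varphi$. So $\mathbf F_s(\rho^{[s]})$ is the value of $\f$ at the function whose transform is $\theta(su)\tilde\rho(u)/\log2$. Integrating in $s$ gives $\la\f_1,\rho\ra=\la\f,\rho\ra$.

We can therefore extend $\f_1$ to $\Sc_0+\Sc_\varphi$ by setting $\f_1=\f$ on $\Sc_\varphi$. This space is closed, so the extension is continuous by the open mapping theorem. Extend it further to $\Sc$. Then $\f-\f_1\in\Nul(E)$.

\emph{Step 3: the polynomial terms.} Apply (B) to $\f_1$. Homogeneous parts of $\mathbf P$ of degree $d$ with $h^d=o(h^\alpha)$ can be moved into the remainder, and a part of degree $\alpha$ can be moved into $\mathbf C_h$. For the remaining parts $\mathbf P_d$ and each $\rho\in\Sc_\varphi$ we have
\[
\sum_dh^d\la\mathbf P_d,\rho\ra=O(h^\alpha\Lambda(h)^\delta)\quad\text{for all }\delta>0,
\]
because $\f_1=\f$ on $\Sc_\varphi$. This forces every $\la\mathbf P_d,\rho\ra$ to vanish. Hence $\g=\f-\f_1+\mathbf P\in\Nul(E)$, and the case $\alpha\notin\N$ is settled.

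Let $\alpha\in\N$. For each $\rho\in\Sc_\varphi$, the quotient $\la\mathbf C_h,\rho\ra/L(h)$ is now bounded, and in case (ii) convergent. Among the scalar homogeneous polynomials of degree $\alpha$, choose a basis $Q_1,\dots,Q_p$ of a complement of those that vanish on $\Sc_\varphi$. There are $\rho_1,\dots,\rho_p\in\Sc_\varphi$ with $\la Q_i,\rho_{i'}\ra=\delta_{ii'}$. Then
\[
\mathbf C_h-\sum_i\la\mathbf C_h,\rho_i\ra Q_i\in\Nul(E),
\]
and $h^\alpha\sum_i\la\mathbf C_h,\rho_i\ra Q_i$ can be moved into the remainder.
\end{proof}

If $\varphi$ is non-degenerate, every $\g\in\Nul(E)$ has its Fourier transform supported at the origin and is a polynomial. Theorem \ref{thS} then gives back the expansions of \cite[Thms.~6.6 and 6.7]{PV}.

\section{Tauberian Class Estimates}\label{s5}

The same kernels solve the problem of class estimates in the Banach space setting of \cite{DZ03}. For non-degenerate kernels, \cite[Thm.~7.2]{PV} and \cite[Thm.~4.1]{PV19} allow an arbitrary locally convex space $X$; we do not treat that generality.

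\begin{theorem}\label{thC}
A function $\varphi\in\Sc$ is a Tauberian kernel if and only if it has the following property. Let $E\subset X$ be Banach spaces with continuous inclusion, and let $\f\in\Sc'(\R^n,X)$. If $M^{\f}_\varphi$ is a continuous $E$-valued function and $\|M^{\f}_\varphi\|_E\le Cw_l$ for some $l$, then $\f-\g\in\Sc'(\R^n,E)$ for some $\g\in\Nul(X)$.
\end{theorem}
\begin{proof}
Let $\varphi$ be Tauberian. We may enlarge $l$ so that (\ref{repf}) applies to $\f$. The integral there converges in $E$, so $\f$ maps $\Sc_\varphi$ into $E$, and it does so continuously by the closed graph theorem. Extend this map to $\f_0\in\Sc'(\R^n,E)$ and put $\g=\f-\f_0$.

If $\varphi$ is not Tauberian, there are $m$, $\rho\in\Sc_\varphi$ and $v_\nu\in V_m(\omega_\nu)$, $|\omega_\nu|=1$, with $\sup_y\|a_yv_\nu\|\le1/\nu$ and $|v_\nu(\tilde\rho)|\ge\nu$. Let $E=c_0$, and let $X$ be the space of sequences with $\sup_\nu|z_\nu|/(1+\|v_\nu\|)<\infty$. The corresponding exponential polynomials define $\f=(g_\nu)_\nu\in\Sc'(\R^n,X)$. By (\ref{poly}), $|M^{g_\nu}_\varphi(x,y)|\le C(1+|x|)^m/\nu$, so $\f$ satisfies the hypotheses. However, $\la\f-\g,\rho\ra=\la\f,\rho\ra\notin c_0$ for all $\g\in\Nul(X)$.
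\end{proof}

\section{Classes of Tauberian Kernels and Examples}\label{s6}

We say that $\hat\varphi$ is \emph{flat along a ray} $\R_+\omega$ if it is flat at every point of the ray. This is the same as $\mathfrak a_\omega=0$.

\begin{theorem}\label{thE}
A function $\varphi\in\Sc$ is a Tauberian kernel in each of the following cases:
\begin{itemize}
\item[(i)] $\hat\varphi$ is real analytic on $\R^n\setminus\{0\}$;
\item[(ii)] $\varphi=P(\partial)\psi$, where $P$ is a homogeneous polynomial, possibly constant, and $\psi\in\Sc$ is non-degenerate;
\item[(iii)] $n=1$;
\item[(iv)] $n=2$ and $\hat\varphi$ is not flat along any ray.
\end{itemize}
If $n\ge2$ and $\varphi\ne0$ is a Tauberian kernel, then $\hat\varphi$ is not flat along any ray.
\end{theorem}
\begin{proof}
Suppose that each unit vector $\omega$ has a neighborhood $U$ on which finitely many dilates generate a closed ideal of $C^\infty(U)$ that contains all the $a_y$. That ideal then contains $\J|_U$, and Theorem \ref{thK}(iii) follows by dilation and a partition of unity. We verify this supposition in each case.

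In case (i), apply (D) on a small closed ball around $\omega$, and (C) on its interior. In case (ii), choose $y_1$ with $\hat\psi(y_1\omega)\neq0$. Near $\omega$, the function $a_{y_1}$ generates the same ideal as $P$, which is closed by (C) and contains every $a_y$. In case (iii), either all the $a_y$ vanish near $\omega=\pm1$, or one of them is invertible there.

In case (iv), use polar coordinates $(r,\vartheta)$, with $\omega=(1,\vartheta_0)$. Let $d$ be the least integer for which $\partial_\vartheta^d\hat\varphi(\cdot,\vartheta_0)\not\equiv0$. Then $\hat\varphi=(\vartheta-\vartheta_0)^db(r,\vartheta)$ with $b$ smooth, and $b(y_1,\vartheta_0)\ne0$ for some $y_1$. Near $\omega$, the function $a_{y_1}$ generates the closed ideal of multiples of $(\vartheta-\vartheta_0)^d$, which contains every $a_y$.

For the last assertion, the union of the rays along which $\hat\varphi$ is flat is closed in $\R^n\setminus\{0\}$. It is also open, by Lemma \ref{one} with $q=0$. Since $\R^n\setminus\{0\}$ is connected, this union is empty unless $\varphi=0$.
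\end{proof}

For kernels of exponential decrease the theorems of \cite{PV} therefore need no hypothesis of non-degenerateness. The correction solves the same differential system as in \cite[Thm.~6.6]{PV}, but it need no longer be a polynomial.

\begin{corollary}
Let $\varphi\in\Sc$ satisfy $e^{\delta|t|}\varphi\in L^1(\R^n)$ for some $\delta>0$, for instance $\varphi\in\D(\R^n)$. Let $P_d$ be the homogeneous term of degree $d$ in the Taylor series of $\hat\varphi$ at $0$. Then $\varphi$ is a Tauberian kernel, and Theorems \ref{thS} and \ref{thC} hold with
\[
\Nul(E)=\{\g\in\Sc'(\R^n,E):\ P_d(\partial)\g=0\text{ for all }d\in\N\}.
\]
\end{corollary}
\begin{proof}
The function $\hat\varphi$ is real analytic on $\R^n$, so Theorem \ref{thE}(i) applies. We have $\g\in\Nul(E)$ if and only if $\la\hat\g,\hat\varphi(y\,\cdot)\chi\ra=0$ for all $y>0$ and $\chi\in\D(\R^n)$. This expression is real analytic in $y\in\R$, and its Taylor coefficients at $0$ are $\la P_d\hat\g,\chi\ra$.
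\end{proof}

In dimension three, the finite order of vanishing required in Theorem \ref{thE}(iv) is no longer sufficient. In the examples we write $\omega=u/|u|$. The first one transplants a classical pair of functions from the theory of differentiable ideals \cite{M,To}.

\begin{example}
Let $n=3$, $\tau=\exp(-1/\omega_1^2)$ and $0\ne\lambda\in\D(\R_+)$. Put
\[
\hat\varphi_\pm(u)=\lambda(|u|)(\omega_2^2\pm\tau^2).
\]
Neither function is flat along any ray, and their difference is flat on the plane $u_1=0$. Yet $\varphi_-$ is Tauberian and $\varphi_+$ is not.

For $\varphi_-$, the dilates locally generate the ideal of multiples of $b=(\omega_2-\tau)(\omega_2+\tau)$. Where $\omega_1\ne0$, the function $b$ is analytic and (C) applies. Where $\omega_1=0$, it vanishes only on the $u_3$-axis, and there both factors have nonzero gradient. Multiplication by each factor is then injective with closed range on $C^\infty(U)$, for a small ball $U$. The same is true of their product, and the argument of Theorem \ref{thE} applies.

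For $\varphi_+$, take unit vectors $\omega$ with $\omega_2=0$ and $\omega_1\to0^+$. The $a_y$ have no common zero in $u_1\ne0$. Hence $\J$ contains a bump function $\sigma$ of radius $\omega_1/2$ with $\sigma(\omega)=1$ and $|\sigma|_k=O(\omega_1^{-k})$. Since $\sup_y|a_y(\omega)|=O(\tau^2)$, the inequality (\ref{unif}) fails for $m=0$ and $\mathfrak B=\{a_y\}$.
\end{example}

All the positive results above came from closed ideals. Our last example shows that closedness is not the right criterion: $C^j_b$ cannot be replaced by $C^\infty$ in Theorem \ref{thK}(iii).

\begin{example}
Let $\tau(z)=e^{-1/z}$ for $z>0$ and $\tau(z)=0$ for $z\le0$. The smooth function
\[
p(s,z)=s\big((s-\tau(z))^2+\tau(z)^2\sin^2(\pi/z)\big)
\]
has as zero set $Z$ the line $s=0$ together with the points $\zeta_\nu=(\tau(1/\nu),1/\nu)$, $\nu\ge1$. Near the origin,
\begin{equation}\label{loj}
\operatorname{dist}((s,z),Z)^5\le C|p(s,z)| .
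\end{equation}
To see this, note that the distance $d$ is at most $|s|$. If $|s-\tau|\ge|s|/2$, then $|p|\ge|s|^3/4$. Otherwise $\tau$ is comparable to $|s|$. If $\nu$ is an integer nearest to $1/z$, then $|\sin(\pi/z)|\ge|z-1/\nu|$ and $d\le|s-\tau|+C|z-1/\nu|$. Hence $|s|^3d^2\le C|p|$.

For $\nu\ge2$ choose $\chi_\nu\in\D(\R^2)$ equal to $1$ near $\zeta_\nu$. We require the supports to be pairwise disjoint, to shrink to the origin, and to contain no other point of $Z$. In $\R^4\setminus\{0\}$ define
\[
b_1=\omega_2+\ii p(\omega_1,\omega_3),\qquad b_2=\sum_\nu\varepsilon_\nu\beta_\nu,\qquad\beta_\nu=\chi_\nu(\omega_1,\omega_3)(\omega_3-1/\nu)^\nu .
\]
Here $\varepsilon_\nu>0$ tends to $0$ so fast that $b=\sum\varepsilon_\nu^{1/2}\beta_\nu$ converges in $C^\infty$. Let
\[
\hat\varphi=\lambda_1(|u|)b_1+\lambda_2(|u|)b_2,
\]
with nonzero $\lambda_1,\lambda_2\in\D(\R_+)$ of disjoint supports. Near each point, two dilates generate the ideal $(b_1,b_2)$, and this ideal contains all the $a_y$.

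\emph{The ideal is not closed.} Each $\beta_\nu$ is a smooth multiple of $b_2$, so $b$ lies in the closure. Suppose that $b=\Phi_1b_1+\Phi_2b_2$ with smooth $\Phi_i$. Consider the unit vectors with $\omega_2=0$ and $(\omega_1,\omega_3)=\zeta_\nu$. Substituting $\omega_2=-\ii p$ in the Taylor series there gives $\Phi_2=\varepsilon_\nu^{-1/2}$ at these points. This is impossible, because $\Phi_2$ is bounded on the unit sphere.

\emph{The kernel is Tauberian.} Let $\sigma\in\J$ and $j\in\N$. It suffices to write $\sigma$ locally as $\Phi_1b_1+\Phi_2b_2$ with $\Phi_i\in C^j$. Near any zero of $b_1$ off the $u_4$-axis, both $b_1$ and $b_2$ are analytic, so (C) applies.

Near a point of that axis we use the coordinates $(\omega_1,\omega_2,\omega_3,|u|)$. There $b_1=0$ and $\partial b_1/\partial\omega_2=1$, so Malgrange's division theorem \cite[Thm.~7.5.6]{H} gives $\sigma=\Phi b_1+G$, with $\Phi$ and $G$ smooth and $G$ independent of $\omega_2$. The same substitution shows that, wherever $\omega_2=0$ and $(\omega_1,\omega_3)\in Z$, the Taylor series of $G$ is a multiple of that of $b_2$. Thus $G$ is flat on $\omega_1=0$ and vanishes to order $\nu-1$ over $\zeta_\nu$.

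Given $K$, the function $G$ therefore vanishes to order $K$ over all points of $Z$ close enough to the origin. By Taylor's formula and (\ref{loj}), in a smaller neighborhood
\[
|\partial^\gamma G|\le C|p|^{(K+1-|\gamma|)/5}\le C|b_1|^{(K+1-|\gamma|)/5},\qquad|\gamma|\le K .
\]
For $K$ large in terms of $j$, the quotient $G/b_1$, extended by zero, is of class $C^j$. So $\varphi$ satisfies Theorem \ref{thK}(iii).
\end{example}

\end{document}
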